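# Short proofs for Frobenius incidence varieties and Shimada's lattice of rank 84

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shimada proved that Frobenius incidence varieties are supersingular. He also showed that the primitive cycles on one of them form an even lattice of rank 84, discriminant $85\cdot2^{16}$ and minimal norm 8. His first proof uses a double recursion, and his second uses a computer. We give short proofs of both theorems that can be checked by hand. The point count is a single trace, which we evaluate in closed form. The minimal norm comes from a Barnes–Wall argument that works in every dimension. The discriminant comes from counting 16 monomials and then 60 monomials.

## 1. Introduction

### Setting

Let $V=\mathbb F_p^n$. Let $l,c$ be positive integers with $d:=n-l-c>0$, and let $r,s\ge1$ be powers of $p$ with $q:=rs>1$. For a subspace $L$ of $V\otimes\overline{\mathbb F}_p$, write $L^r$ for its image under the coordinatewise $r$-th power map. The *Frobenius incidence variety* is the subscheme
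$$X=X[r,s]^c_l=\{(L,M)\in \mathrm{Gr}(l,V)\times \mathrm{Gr}(n-c,V):\ L^r\subset M,\ L\subset M^s\}.$$
We write ${a\brack b}_t\in\mathbb Z[t]$ for the Gaussian binomial coefficient, with ${a\brack -1}_t=0$.

**Theorem A.** *For every $\nu\ge1$ we have $|X(\mathbb F_{q^\nu})|=N(q^\nu)$, where*
$$N(t)=\sum_{j=0}^{\min(l,c)}\left({n\brack j}_q-{n\brack j-1}_q\right)t^{jd}\,{l+d-j\brack d}_t\,{c+d-j\brack d}_t .\tag{1}$$
*This is a polynomial in $q$ and $t$ with integer coefficients, monic of degree $d(l+c)$ in $t$. The scheme $X$ is smooth and geometrically irreducible of dimension $d(l+c)$. Its odd Betti numbers vanish, and $N(t)=\sum_i b_{2i}(X)t^i$.*

When $l=c=1$, the variety $X\subset\mathbb P^{n-1}\times\mathbb P^{n-1}$ has dimension $2(n-2)$ and equations
$$\sum x_i^ry_i=\sum x_iy_i^s=0.$$
Each $\mathbb F_q$-rational subspace $\Lambda$ of dimension $k$, with $1\le k\le n-1$, gives a subvariety
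$$\Sigma_\Lambda=\{(L,M):L\subset\Lambda,\ \Lambda^r\subset M\}\cong\mathbb P^{k-1}\times\mathbb P^{n-1-k}$$
of $X$. For $1\le i\le n-1$, let $h_i$ be the restriction to $X$ of the class of a product $\mathbb P^i\times\mathbb P^{n-i}$ of linear subspaces. Let $\mathcal N$ be the subgroup of the Chow group generated by the $\Sigma_\Lambda$ and the $h_i$, modulo the radical of the intersection form. Let $\mathcal N_{\rm prim}\subset\mathcal N$ be the orthogonal complement of the $h_i$.

**Theorem B.** *Let $l=c=1$, and give $\mathcal N_{\rm prim}$ the intersection form multiplied by $(-1)^n$.*

1. *The lattice $\mathcal N_{\rm prim}$ is positive definite of rank $|\mathbb P^{n-1}(\mathbb F_q)|-1$.*
2. *If $p=2$ and $r=s$, its minimal norm is $2s^{n-2}$.*
3. *If $n=4$ and $r=s=2$, it is even, of rank $84$, discriminant $85\cdot2^{16}$ and minimal norm $8$.*

**Theorem C.** *For all $l,c,r,s$ as above, there is a purely inseparable dominant rational map $\mathbb P^{\dim X}\dashrightarrow X$ over $\mathbb F_p$.*

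### Previous results

Apart from formula (1) and the general case of B(2), these statements are due to Shimada [S]. In his numbering:

- The existence of $N(t)$ is Theorem 1.3, his first main result. It is refined by Proposition 1.1 and Theorem 2.2.
- B(1) and B(3) are Theorems 1.7 and 1.8.
- Theorem C is Theorem 1.5.

I know of no other proofs than his.

For Theorem A, Shimada stratifies the Grassmannian by $\dim(L\cap L^q)$ and counts the strata by a two-index recursion. A second induction, with a case analysis, finds the leading term.

For B(3), he first proves a general intersection formula. He then uses a computer for the Gram matrices and discriminants of three lattices of ranks 84 and 85. He also computes the weight enumerators of binary codes with $2^{16}$ and $2^{25}$ words, and applies the MacWilliams identity to handle a code with $2^{60}$ words.

### What is new

The new contribution is the proofs of Theorems A and B.

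- The proof of Theorem A uses no stratification. It gives the closed formula (1), in which the leading term is visible.
- The proof of Theorem B needs no computer, no large determinant and no weight enumerator. It finds the minimal norm for the whole family in B(2).

Section 6 proves Theorem C by a shortened form of Shimada's own induction. Thus all four theorems of the introduction of [S] are proved here in full. No result of [S] is assumed.

Several tools are classical, and we prove what we need of them.

- The spectral calculation in §2 belongs to the theory of the Grassmann scheme and of up and down operators, due to Delsarte, Stanley, Terwilliger and others; see [Sr]. Prasad and Ram [PR] express a related count for a *linear* operator in terms of its numbers of invariant subspaces.
- The coordinates used in §3 are Shimada's.
- Lemma 3 is the recursive proof of the minimum of the Barnes–Wall lattices [BW, Fo].
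- Describing the codes of finite geometries by monomials, as in §5, is standard [AK].

### Quoted results

We use two general results, both also used in [S].

**(W)** If $Y$ is smooth and projective over $\mathbb F_q$, and $|Y(\mathbb F_{q^\nu})|=\sum_i a_iq^{i\nu}$ for all $\nu\geq 1$, then $b_{2i}(Y)=a_i$ and $b_{2i+1}(Y)=0$. This follows from the trace formula and Deligne's purity theorem [D].

**(E)** Let $S,T$ be smooth closed subvarieties of complementary dimension in a smooth projective variety $Y$. If the scheme $\Gamma=S\cap T$ is smooth, then
$$S\cdot T=\int_\Gamma c(N_{S/Y})|_\Gamma\; c(N_{\Gamma/T})^{-1}.$$
This is the excess intersection formula [Fu, Proposition 6.1(a)].

## 2. Proof of Theorem A

The map $(L,M)\mapsto(M^\perp,L^\perp)$ identifies $X[r,s]_l^c$ with $X[s,r]_c^l$. So we may assume $l\le c$, and hence $l<n/2$.

Put $t=q^\nu$ and $[a]=(t^a-1)/(t-1)$. Let $E_k$ be the real vector space with the $k$-dimensional subspaces of $\mathbb F_t^n$ as an orthonormal basis, and put $E_{-1}=0$. Let $\sigma$ act on $E_k$ by $L\mapsto L^q$. It fixes exactly the $\mathbb F_q$-rational subspaces, so
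$$\operatorname{tr}(\sigma\mid E_k)={n\brack k}_q .$$

**The count is a trace.** Let $W:E_l\to E_{l+d}$ send $L$ to the sum of the $(l+d)$-dimensional subspaces containing it. Replacing $M$ by $M^s$ identifies $X(\mathbb F_t)$ with the set of pairs $(L,M)$ satisfying $L+L^q\subset M$. Therefore
$$|X(\mathbb F_t)|=\sum_L\langle W\sigma L,WL\rangle=\operatorname{tr}(W^{\mathsf T}W\sigma\mid E_l).\tag{2}$$

**The eigenspaces.** Let $U:E_k\to E_{k+1}$ send a subspace to the sum of the subspaces of one higher dimension containing it, and let $D=U^{\mathsf T}$. Both commute with $\sigma$. Counting complete flags in $M/L$ gives $U^d=[1][2]\cdots[d]\,W$ on $E_l$. Also,
$$DU-UD=([n-k]-[k])\,\mathrm{id}\quad\text{on }E_k.\tag{3}$$
Indeed, the diagonal entries of $DU$ and $UD$ are $[n-k]$ and $[k]$. For $K\ne K'$, both have $(K,K')$-entry $1$ if $\dim(K\cap K')=k-1$, and $0$ otherwise.

For $k<n/2$, (3) shows that $DU$ is positive definite on $E_k$, so $U$ is injective there. Put $H_j=\ker(D|E_j)$. Since $D=U^{\mathsf T}$, we have $E_j=H_j\oplus UE_{j-1}$. Hence
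$$E_l=\bigoplus_{j=0}^lU^{l-j}H_j,\qquad \operatorname{tr}(\sigma\mid U^{l-j}H_j)={n\brack j}_q-{n\brack j-1}_q.\tag{4}$$

**The eigenvalues.** Let $j\le l$ and $j\le k<l+d$. By (3) and induction on $k$, the operator $DU$ acts on $U^{k-j}H_j$ as the scalar
$$\sum_{i=j}^k([n-i]-[i])=t^j\,[k+1-j]\,[n-k-j].$$
So $D^dU^d$ acts on $U^{l-j}H_j$ as the product of these scalars over $k=l,\dots,l+d-1$. Dividing by $([1]\cdots[d])^2$, we find that $W^{\mathsf T}W$ acts there as
$$t^{jd}{l+d-j\brack d}_t{c+d-j\brack d}_t .$$
With (2) and (4), this proves (1). The $j$-th term of (1) has degree $d(l+c-j)$ in $t$, and the term $j=0$ is monic. So $N$ is monic of degree $d(l+c)$.

**Geometric consequences.** The condition $L\subset M$ is locally given by $lc$ equations, the entries of the map $L\to V/M$. Their partial differentials in $L$ and in $M$ are, up to sign, the natural maps
$$\operatorname{Hom}(L,V/L)\to\operatorname{Hom}(L,V/M)\leftarrow\operatorname{Hom}(M,V/M),$$
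and both are surjective.

In the Jacobian matrix of the $2lc$ equations of $X$, the blocks $\partial(L^r\subset M)/\partial M$ and $\partial(L\subset M^s)/\partial L$ are therefore surjective. At least one of the other two blocks vanishes, because $rs>1$ and Frobenius has zero differential. So the matrix has rank $2lc$, and $X$ is smooth of dimension
$$l(n-l)+c(n-c)-2lc=d(l+c).$$
Now (W) gives the Betti numbers. In particular $b_0=N(0)=1$, so $X$ is geometrically irreducible. ∎

For example, for $n=7$ and $l=c=2$,
$$N(t)={5\brack 3}_t^2+\left({7\brack1}_q-1\right)t^3{4\brack3}_t^2+\left({7\brack2}_q-{7\brack1}_q\right)t^6,$$
which reproduces the table of Betti numbers in [S, §2].

## 3. The primitive lattice as a lattice of functions

In §§3–5 we take $l=c=1$. Put $\mathcal P=\mathbb P^{n-1}(\mathbb F_q)$. Formula (1) gives the middle Betti number
$$b_{2(n-2)}(X)=(n-1)+(|\mathcal P|-1).\tag{5}$$
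For a rational subspace $\Lambda$, let $1_\Lambda\in\mathbb Z^{\mathcal P}$ be the indicator function of its set of points.

**Lemma 1.** *Let $\dim\Lambda=k$ and $P\in\mathcal P$.*

- (a) *$h_i\cdot\Sigma_\Lambda$ is $1$ if $i+k=n$, and $0$ otherwise.*
- (b) *$\Sigma_P\cdot\Sigma_\Lambda=(-s)^{n-1-k}\,1_\Lambda(P)$.*
- (c) *Each $h_i$ is an integer combination of the cycles $\Sigma_{\Lambda'}$.*

*Proof.* (a) This is the intersection number of $\mathbb P^i\times\mathbb P^{n-i}$ and $\mathbb P^{k-1}\times\mathbb P^{n-1-k}$ in $\mathbb P^{n-1}\times\mathbb P^{n-1}$.

(b) If $P\not\subset\Lambda$, the two varieties are disjoint. Otherwise they meet in $\Gamma=\{P\}\times\mathbb P^{n-1-k}$, whose normal bundle in $\Sigma_\Lambda$ is trivial.

In $\mathbb P^{n-1}\times\mathbb P^{n-1}$, the normal bundle of $\Sigma_P\cong\mathbb P^{n-2}$ is $\mathcal O^{n-1}\oplus\mathcal O(1)$, and that of $X$ is $\mathcal O(r,1)\oplus\mathcal O(1,s)$. Writing $\eta$ for the hyperplane class of $\Sigma_P$, we get
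$$c(N_{\Sigma_P/X})=\frac{1+\eta}{(1+\eta)(1+s\eta)}=\frac1{1+s\eta}.$$
Now (E) gives $(-s)^{n-1-k}$.

(c) Let $Z\cong\mathbb P^i\times\mathbb P^{n-i}$ be defined by $x_j=0$ for $j>i+1$ and $y_j=0$ for $j<i$. On $Z$ the equations of $X$ become
$$x_i^ry_i+x_{i+1}^ry_{i+1}=x_iy_i^s+x_{i+1}y_{i+1}^s=0.$$
Let $V_j$ be the span of the first $j$ coordinate vectors, and put $\Sigma_0=\Sigma_V=\emptyset$. The solutions with $x_i=x_{i+1}=0$ form $\Sigma_{V_{i-1}}$. Those with $y_i=y_{i+1}=0$ form $\Sigma_{V_{i+1}}$.

Any other solution has $(y_i:y_{i+1})=(x_{i+1}^r:-x_i^r)$, and hence $x_ix_{i+1}^q=x_{i+1}x_i^q$. Then $\Lambda'=V_{i-1}+\langle x\rangle$ is $\mathbb F_q$-rational, and the solution lies in $\Sigma_{\Lambda'}$.

Thus, as a set, $Z\cap X$ is the union of the $\Sigma_{\Lambda'}$ with $V_{i-1}\subset\Lambda'\subset V_{i+1}$. The nonempty ones have the expected dimension $n-2$, so $h_i$ is an integer combination of them. ∎

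**Proposition 2.** *Let $\mathcal L\subset\mathbb Z^{\mathcal P}$ be generated by the functions*
$$s^{\,n-1-k}(1_\Lambda-1_{\Lambda'}),\qquad \dim\Lambda=\dim\Lambda'=k,\quad 1\le k\le n-1,$$
*and give it the form $(f,g)=s^{2-n}\sum_Pf(P)g(P)$. Then $z\mapsto(z\cdot\Sigma_P)_P$ is an isometry from $\mathcal N_{\rm prim}$, with the form of Theorem B, onto $\mathcal L$. The rank is $|\mathcal P|-1$.*

*Proof.* By Lemma 1(c), the $\Sigma_\Lambda$ generate $\mathcal N$. By (a), a combination of them is primitive exactly when its coefficients sum to zero in each dimension. So $\mathcal N_{\rm prim}$ is generated by the differences $\Sigma_\Lambda-\Sigma_{\Lambda'}$ with $\dim\Lambda=\dim\Lambda'$. By (b), its image is $\mathcal L$.

Intersection numbers are cup products of cohomology classes, so $\operatorname{rank}\mathcal N\le b_{2(n-2)}(X)$. By (a), the map $\mathcal N\to\mathbb Z^{n-1}$, $z\mapsto(z\cdot h_i)_i$, is onto. Hence (5) gives $\operatorname{rank}\mathcal N_{\rm prim}\le|\mathcal P|-1$.

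By (b), the $\Sigma_P$ are pairwise orthogonal, with self-intersection $(-s)^{n-2}\neq0$. Their differences therefore span a space of dimension $|\mathcal P|-1$, which must be $\mathcal N_{\rm prim}\otimes\mathbb Q$. So every primitive $z$ has the orthogonal expansion
$$z=(-s)^{2-n}\sum_P(z\cdot\Sigma_P)\,\Sigma_P.$$
This shows that the map is injective and preserves the forms. ∎

Proposition 2 proves B(1).

## 4. The minimal norm

Let $E$ be a finite affine space over $\mathbb F_2$, and let $e\ge0$ be an integer. Let $B_e(E)$ be the group of functions $E\to\mathbb Z$ generated by
$$2^j\,1_S,\qquad S\subset E\text{ a nonempty affine subspace},\quad 2j\ge e+\operatorname{codim}S.$$
These are scaled Barnes–Wall lattices. Restriction to an affine subspace $E'$ maps $B_e(E)$ into $B_e(E')$, because $S\cap E'$ is either empty or of codimension at most $\operatorname{codim}S$ in $E'$.

**Lemma 3.** *Let $F\in B_e(E)$.*

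- (a) *If $E=E'\sqcup E''$ is a partition into two affine hyperplanes and $F|_{E''}=0$, then $F|_{E'}\in B_{e+1}(E')$.*
- (b) *If $F\ne0$, then the average of $F^2$ over $E$ is at least $2^e$.*

*Proof.* (a) Choose a translation $v$ exchanging $E'$ and $E''$. For a function $G$ on $E$, define $\Delta G$ on $E'$ by $\Delta G(x)=G(x)-G(x+v)$. Since $\Delta F=F|_{E'}$, it suffices to show that $\Delta G\in B_{e+1}(E')$ for each generator $G=2^j1_S$.

Put $S'=S\cap E'$ and $S''=(S\cap E'')+v$. If $S'=S''$, then $\Delta G=0$. Otherwise, either one of the two sets is empty, or they are disjoint translates of each other. In both cases $S'\sqcup S''$ is an affine subspace with $|S|$ elements, so its codimension in $E'$ is $\operatorname{codim}S-1$. Both terms of
$$\Delta G=2^{j+1}1_{S'}-2^j1_{S'\sqcup S''}$$
therefore lie in $B_{e+1}(E')$.

(b) Use induction on $\dim E$, for all $e$ at once. If $E$ is a point, then $F$ is a nonzero multiple of $2^{\lceil e/2\rceil}$. Otherwise split $E$ into two hyperplanes. If neither restriction of $F$ is zero, apply the induction hypothesis to both. If one is zero, then (a) and the induction hypothesis give an average of at least $2^{e+1}$ on the other hyperplane. ∎

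**Proof of B(2).** Here $s$ is a power of $2$ and $q=s^2$. Let $0\ne f\in\mathcal L$. On $E=\mathbb F_q^n$ define
$$F(0)=0,\qquad F(x)=s\,f(\langle x\rangle)\quad(x\ne0).$$
This operation sends a generator of $\mathcal L$ to $s^{n-k}(1_\Lambda-1_{\Lambda'})$, where $\Lambda,\Lambda'$ are now subgroups of $E$ of index $(s^{n-k})^2$. Hence $F\in B_0(E)$.

Let $K\subsetneq E$ be a maximal $\mathbb F_q$-subspace on which $F$ vanishes, and let $v\notin K$. Then $F$ is not identically zero on $v+K$. Otherwise, being invariant under $\mathbb F_q^\times$, it would vanish on $K+\mathbb F_qv$.

Lemma 3(a), applied to the $\mathbb F_2$-space $(v+K)\sqcup K$, gives $F|_{v+K}\in B_1(v+K)$. By Lemma 3(b), the average of $F^2$ on $v+K$ is at least $2$. Summing over the nonzero cosets of $K$,
$$(q-1)s^2\sum_Pf(P)^2=\sum_{x\in E}F(x)^2\ \ge\ 2(q^n-|K|)\ \ge\ 2(q-1)q^{n-1}.$$
So $(f,f)\ge s^{2-n}\cdot2q^{n-2}=2s^{n-2}$. Equality holds for $f=s^{n-2}(1_P-1_{P'})$ with $P\ne P'$. ∎

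*Remark.* For $q=4$, the inequality $\sum F^2\ge\frac32\cdot4^n$ also follows from a recent theorem of Nebe, because $3$ divides $\sum F^2$. Her theorem says that a Barnes–Wall lattice has no norm strictly between its minimum and $3/2$ times its minimum; see [CHHY] for the statement and an extension. The maximal subspace $K$ lets us avoid that theorem.

## 5. The lattice of rank 84

We now prove B(3). Here $\mathcal P=\mathbb P^3(\mathbb F_4)$ has 85 points, a plane $H$ has 21 points, and a line $\ell$ has 5. The form is $\frac14\sum_P f(P)g(P)$. The rank and the minimal norm are given by B(1) and B(2).

The nonzero generators
$$1_H-1_{H'},\qquad 2(1_\ell-1_{\ell'}),\qquad 4(1_P-1_{P'})$$
of $\mathcal L$ all have norm $8$ or $10$. The form is integral, being an intersection form. So $\mathcal L$ is even, and only the discriminant remains.

Let $A\subset\mathbb Z^{\mathcal P}$ be the group of functions with sum zero. With the standard form it is the root lattice $A_{84}$, of discriminant 85. We have $4A\subset\mathcal L\subset A$ and $A\cap4\mathbb Z^{\mathcal P}=4A$. So $\mathcal L/4A$ is the image $\overline{\mathcal L}$ of $\mathcal L$ in $(\mathbb Z/4)^{\mathcal P}$, and
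$$\operatorname{disc}\mathcal L=\frac{85\,[A:\mathcal L]^2}{4^{84}}=\frac{85\cdot4^{84}}{|\overline{\mathcal L}|^2}.\tag{6}$$

**Step 1: generators modulo 4.** Put $u_\Lambda=1-1_\Lambda$. Summing over the 5 planes through a line, or over the 21 lines through a point, gives
$$\sum_{H\supset\ell}u_H=4u_\ell,\qquad\sum_{\ell\ni P}u_\ell=20u_P .$$
Both sums vanish modulo 4, and $5\equiv21\equiv1 \pmod 4$. So, modulo 4, each $u_H$ is a sum of differences $u_H-u_{H'}$, and each $u_\ell$ is a sum of differences $u_\ell-u_{\ell'}$. Thus $\overline{\mathcal L}$ is generated by the $u_H$ and the $2u_\ell$. Since
$$u_{H\cap H'}=u_H+u_{H'}-u_Hu_{H'},$$
it is also generated by the $u_H$ and the $2u_Hu_{H'}$.

**Step 2: reduction to two binary codes.** Let $C_1\subset\mathbb F_2^{\mathcal P}$ be spanned by the $u_H$ modulo 2, and let $C_2$ be spanned by the products $u_Hu_{H'}$ modulo 2. Then $C_1\subset C_2$, because $u_H^2=u_H$.

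Among the $u_H$, choose $u_1,\dots,u_m$ reducing to a basis of $C_1$. Any $u_H$ is congruent modulo 2 to some $\sum_{i\in I}u_i$. Squaring this congruence gives
$$u_H\equiv\sum_{i\in I}u_i+2\sum_{i<j\text{ in }I}u_iu_j\pmod4.$$
So every element of $\overline{\mathcal L}$ has the form $\sum\varepsilon_iu_i+2w$, with $\varepsilon_i\in\{0,1\}$ and $w\in C_2$. All such expressions lie in $\overline{\mathcal L}$. They are distinct, since reduction modulo 2 recovers the $\varepsilon_i$. Hence
$$|\overline{\mathcal L}|=|C_1|\,|C_2|.$$

**Step 3: counting monomials.** Extend scalars to $\mathbb F_4$, and view functions on $\mathcal P$ as functions on $\mathbb F_4^4$ that vanish at $0$. Recall that the monomials with all exponents at most 3 are linearly independent as functions on $\mathbb F_4^4$.

For the plane $H:\sum a_ix_i=0$ we have
$$u_H=\Big(\sum a_ix_i\Big)^3=\sum_{i,j}a_ia_j^2\;x_ix_j^2 .$$
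The 16 functions $a\mapsto a_ia_j^2$ are independent, so the coefficient vectors $(a_ia_j^2)_{i,j}$ span $\mathbb F_4^{16}$. Thus $C_1\otimes\mathbb F_4$ has the basis $\{x_ix_j^2\}$, and $\dim C_1=16$.

It follows that $C_2\otimes\mathbb F_4$ is spanned by the products $x_hx_ix_j^2x_k^2$. Reducing by $x^4=x$, we obtain the following monomials.

- If $j=k$, we get $x_hx_ix_j$. These are all **20** cubic monomials.
- If $h\ne i$ and $j\ne k$, we get $\binom42^2=\mathbf{36}$ monomials of degree 6. They are distinct, since the binary digits of the exponents recover $\{h,i\}$ and $\{j,k\}$.
- If $h=i$, we get $x_i^2x_j^2x_k^2$. This reduces to a cubic unless $i,j,k$ are distinct. In that case it is one of **4** further monomials, of degree 6 and with no odd exponent.

Hence $\dim C_2=60$ and $|\overline{\mathcal L}|=2^{16+60}$. By (6),
$$\operatorname{disc}\mathcal L=85\cdot4^{84-76}=85\cdot2^{16}.$$
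This completes the proof of Theorem B. ∎

*Remark.* The same arguments handle Shimada's lattice $\mathcal M=\mathcal L+8\mathbb Z^{\mathcal P}$ of rank 85 [S, Theorem 6.1].

- The new generators $8\cdot1_P$ have norm 16 and pair integrally with $\mathbb Z^{\mathcal P}$. So $\mathcal M$ is even.
- The coordinate sum maps $\mathcal M$ onto $8\mathbb Z$ with kernel $\mathcal L$. So $\mathcal M$ has index $8[A:\mathcal L]=2^{95}$ in $\mathbb Z^{\mathcal P}$, and its discriminant is $2^{190}/4^{85}=2^{20}$.
- The operation $f\mapsto F$ of §4 sends $8\cdot1_P$ to $16(1_P-1_{\{0\}})\in B_0(\mathbb F_4^4)$. So the minimal norm is again 8.

## 6. Proof of Theorem C

Fix $n$, $d$ and $q$. For $0\le l<n-d$, put
$$Y_l=\{(L,M):\dim L=l,\ \dim M=l+d,\ L+L^q\subset M\}.$$
Thus $Y_0$ is a Grassmannian, and $Y_l=X[q,1]_l^{n-l-d}$ for $l>0$. By Theorem A, each $Y_l$ is smooth and geometrically irreducible.

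A morphism of such varieties that is bijective on geometric points is dominant and purely inseparable. The $\mathbb F_p$-morphism $Y_l\to X$, $(L,M)\mapsto(L^s,M)$, is of this kind. So it suffices to treat $Y_l$.

Put $e=\min(l,d)$. On $Y_l$ we have $\dim(L+L^q)\le l+e$. Let $Y_l^\circ$ be the open set where equality holds.

This set is nonempty. To see this, take $\alpha$ of degree $n$ over $\mathbb F_q$. The successive $q$-Frobenius images $v_0,\dots,v_{n-1}$ of $v_0=(1,\alpha,\dots,\alpha^{n-1})$ are independent, by Vandermonde's determinant. Since $l+e\le n$, there is an $l$-element set $I\subset\{0,\dots,n-2\}$ with exactly $e$ maximal runs of consecutive integers. Then $L=\langle v_i:i\in I\rangle$ has $\dim(L+L^q)=l+e$, and we may take any $M\supset L+L^q$ of dimension $l+d$.

If $l\le d$, then $Y_l^\circ$ is the Grassmann bundle of a vector bundle over an open subset of $\mathrm{Gr}(l,V)$. So $Y_l$ is rational over $\mathbb F_p$.

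If $l>d$, then every $(K,L)\in Y_{l-d}$ satisfies $K^q\subset L\cap L^q$, so $\dim(L+L^q)\le l+d$. On the open set where equality holds,
$$(K,L)\longmapsto(L,\,L+L^q)$$
is an $\mathbb F_p$-morphism to $Y_l^\circ$. It is bijective on geometric points, because the unique preimage of $(L,M)$ is given by $K^q=L\cap L^q$. Induction on $l$ finishes the proof. ∎
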